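\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OA}{\mathrm{OA}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Parity of Orthogonal Arrays via Inversions and Cyclic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franceti\'c, Herke and Wanless attached a parity to each orthogonal array
$\OA(k,n)$ and studied the number $\B(k,n)$ of bits that it carries. We give
short proofs of their main results. One count of inversions yields
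$\B(k,n)\le\binom k2-1$, together with the sharper bounds for projective
planes. A pigeonhole argument and a classical construction of Wilson show
that $\B(k,N)=\binom k2-1$ for each $k$ and all large $N$. They proved this
assuming equality for some order, and conjectured it in general.

For $n\equiv2,3\pmod4$, a sum of squares shows that at least
$\lceil n/4\rceil$ triples of columns of an $\OA(n+1,n)$ form Latin squares
whose row, column and symbol parities agree. We recover the consequence that,
for $2<n\equiv2\pmod4$, the Latin squares formed by triples of columns are
never all isotopic.
\end{abstract}

\section{Introduction}\label{s:intro}

Our purpose is to simplify the theory of parity for mutually orthogonal Latin
squares (MOLS) that was developed by Franceti\'c, Herke and
Wanless~\cite{FHW}. Let $k\ge3$ and $n\ge2$. An \emph{orthogonal array}
$\OA(k,n)$ has $n^2$ rows, $k$ columns and entries from an alphabet of size
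$n$, and any two of its columns show each ordered pair of symbols in exactly
one row. Such an array encodes $k-2$ MOLS of order $n$, and it encodes a
projective plane when $k=n+1$.

An $\OA(3,n)$ is the list of (row, column, symbol) triples of a Latin square.
Two Latin squares are \emph{isotopic} if they differ by permutations of the
rows, of the columns and of the symbols. Each row, column and symbol of a
Latin square determines a permutation. Adding the parities of the $n$
permutations of each kind gives $\pi_r,\pi_c,\pi_s\in\Z_2$, whose sum is known
to be $\binom n2$ modulo $2$ (see e.g.~\cite{Jan95}). The square is
\emph{equiparity} if $\pi_r=\pi_c=\pi_s$.

The \emph{ensemble} of an $\OA(k,n)$ consists of $\binom k3$ Latin squares,
one for each set of three columns. The \emph{$\tau$-parity} of the array
records the three parities of all these squares, and $\B(k,n)$ is the base $2$
logarithm of the number of $\tau$-parities that occur among all $\OA(k,n)$.
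The main results of \cite{FHW} are as follows.
\begin{itemize}
\item[(A)] $\B(k,n)\le\binom k2-1$.
\item[(B)] If equality holds in (A) for some $n$, then
$\B(k,N)=\binom k2-1$ for all large $N$.
\item[(C)] $\B(n+1,n)$ is at most $\binom n2$ for odd $n$, and at most
$\binom n2-1$ for even $n$.
\item[(D)] For $n\equiv2,3\pmod4$, the number of equiparity squares in the
ensemble of an $\OA(n+1,n)$ is at least $\lceil n/4\rceil$, and is congruent
to $\lceil n/4\rceil$ modulo $4$. For $2<n\equiv2\pmod4$, the ensemble contains
two squares that are not isotopic.
\end{itemize}
We prove all four, and we remove the hypothesis from (B). That settles
\cite[Conj.~4.9]{FHW}, which was verified there for $k\le5$ with the help of
computation.

The closest precursor of \cite{FHW} is the paper of Glynn and
Byatt~\cite{GB12}, who associated a graph or tournament with each orthogonal
array of even order. Later work treats parities of orthogonal squares built
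from complete mappings~\cite{BW22} and of random Latin squares~\cite{KPS25}.
We know of no other proof of (A)--(D), and no earlier proof of the conjecture.

In \S\ref{s:parity} we express the adjacency matrix of the Glynn--Byatt graph
in terms of inversions. The three properties that we need can be read off this
formula. In particular, the condition on degrees for projective planes takes
one line. In \cite{FHW} it is deduced from a separate theorem based on sharply
$2$-transitive sets.

In \S\ref{s:count} we prove (A) and the unconditional form of (B). The proof
of (B) in \cite{FHW} rests on the asymptotic existence theory of incomplete
pairwise balanced designs. We need only the classical fact that an $\OA(k,n)$
exists for all large $n$. This is the one result on designs that we use
without proof, and it is used only for (B). We prove (C) in \S\ref{s:PP}.

In \S\ref{s:ensemble} we prove (D), and here the saving is greatest. The lower
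bound is obtained in \cite[Lem.~6.9, Thm~6.10]{FHW} by solving an optimisation
problem over integer sequences. That takes an exchange lemma, a proof that a
greedy choice is optimal, an explicit optimal sequence and an evaluation in
two cases. We replace all of these steps by the inequality in
Lemma~\ref{l:squares}.

\section{Parity from inversions}\label{s:parity}

We write $[a,b]=\{a,\dots,b\}$ and let $\eps\in\Z_2$ be the residue of
$\binom n2$. Equations between parities, or between entries of binary
matrices, are read in $\Z_2$.

\begin{definition}[$\tau$-parity]
Let $A$ be an $\OA(k,n)$ and let $c,i,j\in[1,k]$ be distinct. The $n$ rows
that have symbol $s$ in column $c$ define a permutation $\rho_s(c,i,j)$ of the
alphabet, which sends the entry in column $i$ to the entry in column $j$. Let
$\tau^c_{ij}$ be the sum over $s$ of the parities of these permutations, and
let $\tau(A)$ be the vector of all the $\tau^c_{ij}$.
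\end{definition}

The Latin square on columns $c,i,j$ thus has parities $\tau^c_{ij}$,
$\tau^i_{cj}$ and $\tau^j_{ci}$.

Take the alphabet of $A=(a_{ri})$ to be $[1,n]$. For each column $i$, define
two sets of pairs of rows,
\[
D_i=\{(r,r'):r<r',\ a_{ri}>a_{r'i}\},\qquad
E_i=\{(r,r'):r<r',\ a_{ri}=a_{r'i}\}.
\]
The sets $E_i$ are disjoint, because two rows agree in at most one column.

\begin{definition}[$\sigma$-matrix]
The \emph{$\sigma$-matrix} of $A$ is the $k\times k$ matrix over $\Z_2$ with
zero diagonal and
\[
m_{ci}=|D_c|+|E_c\cap D_i|\qquad\text{for }c\ne i.
\]
\end{definition}

The right hand side counts the lexicographic inversions in the sequence of
pairs $(a_{rc},a_{ri})$, so this is the matrix studied in \cite{GB12,FHW}. The
properties in the next lemma come from those papers. Counts of inversions were
applied to sharply $2$-transitive sets by M\"uller and Nagy~\cite{MN11} and in
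\cite[Thm~5.1]{FHW}. Here we apply them directly to the columns of $A$.

\begin{lemma}\label{l:inv}
The $\sigma$-matrix of an $\OA(k,n)$ has the following properties.
\begin{itemize}
\item[(i)] $\tau^c_{ij}=m_{ci}+m_{cj}$ for distinct $c,i,j$.
\item[(ii)] $m_{ij}+m_{ji}=\eps$ for distinct $i,j$.
\item[(iii)] If $k=n+1$ then all its columns have the same sum in $\Z_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\ne j$. Call a pair of rows \emph{discordant} if, in columns $i$ and
$j$, one of them reads $(u,v)$ and the other reads $(u',v')$, where $u<u'$ and
$v>v'$. By orthogonality there are $\binom n2^2$ discordant pairs. The
symmetric difference of $D_i$ and $D_j$ is the disjoint union
\begin{equation}\label{e:symdiff}
D_i\mathbin{\triangle}D_j
=\{\text{discordant pairs}\}\cup(E_i\cap D_j)\cup(E_j\cap D_i).
\end{equation}
Taking cardinalities modulo $2$ gives (ii). The discordant pairs in $E_c$ are
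precisely the inversions of the permutations $\rho_s(c,i,j)$. Intersecting
\eqref{e:symdiff} with $E_c$ therefore gives
$\tau^c_{ij}=|E_c\cap D_i|+|E_c\cap D_j|$, which is (i).

If $k=n+1$ then the sets $E_c$ have total size
$(n+1)n\binom n2=\binom{n^2}2$, so they partition the pairs of rows. As
$E_i\cap D_i=\emptyset$, we get
\[
\sum_{c\ne i}m_{ci}=\sum_{c\ne i}|D_c|+|D_i|=\sum_{c=1}^k|D_c|,
\]
which does not depend on $i$.
\end{proof}

\section{Which parities occur?}\label{s:count}

For a $k\times k$ matrix $M=(m_{ij})$ over $\Z_2$, let $\partial M$ be the
vector with entries $m_{ci}+m_{cj}$, indexed by the triples of distinct
$c,i,j$. Call $M$ \emph{admissible} if its diagonal is zero and
$m_{ij}+m_{ji}=\eps$ for all $i\ne j$. By Lemma~\ref{l:inv}, every $\tau(A)$
is $\partial M$ for some admissible $M$.

\subsection{Plausible $\tau$-parities}

As in \cite{FHW}, a vector $(\tau^c_{ij})$ over $\Z_2$ is \emph{plausible} for
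$(k,n)$ if
\begin{equation}\label{e:plaus}
\tau^c_{ij}=\tau^c_{ji},\qquad
\tau^c_{ij}=\tau^c_{i\ell}+\tau^c_{\ell j},\qquad
\tau^c_{ij}+\tau^i_{cj}+\tau^j_{ci}=\eps
\end{equation}
whenever the indices involved are distinct.

\begin{theorem}\label{t:plaus}
The map $\partial$ is two-to-one from the admissible matrices onto the
plausible vectors. Hence there are $2^{\binom k2-1}$ plausible vectors, and
$\B(k,n)\le\binom k2-1$.
\end{theorem}

\begin{proof}
If $M$ is admissible then $\partial M$ satisfies \eqref{e:plaus}, the last sum
being $3\eps$. Conversely, let $\tau$ be plausible. For fixed $c$, the first
two identities show that the equations $m_{ci}+m_{cj}=\tau^c_{ij}$ have
exactly two solutions: choose one entry $m_{c\ell}$ freely and put
$m_{ci}=m_{c\ell}+\tau^c_{i\ell}$ for $i\ne c,\ell$. Take either solution for
$c=1$. For each $c>1$, just one of the two has $m_{c1}+m_{1c}=\eps$. The third
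identity, applied to $1,i,j$, then gives $m_{ij}+m_{ji}=\eps$ for all distinct
$i,j>1$. Finally, an admissible matrix is specified by $\binom k2$ free entries
above its diagonal.
\end{proof}

\subsection{Realising every plausible $\tau$-parity}

This subsection is not needed for \S\ref{s:PP} or \S\ref{s:ensemble}. For a
pair $e=\{i,j\}\subseteq[1,k]$, let $F_e$ be the $k\times k$ matrix with ones
in cells $(i,j)$ and $(j,i)$ and zeros elsewhere. Any two admissible matrices
differ by a sum of matrices $F_e$. We will find two small arrays whose parities
differ by $\partial F_e$, and use them as interchangeable parts of a large
array.

The small arrays are linear over a prime field, as in \cite[Thm~4.4]{FHW},
where the case $k=5$ is treated for primes congruent to $3$ modulo $4$. The
homomorphism $\lambda$ below is Zolotarev's form of the quadratic
character~\cite{Zol}.

\begin{lemma}\label{l:flip}
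Let $p>2^k$ be prime. For each pair $e\subseteq[1,k]$ there are two
$\OA(k,p)$, say $B_e$ and $B'_e$, with $\tau(B_e)+\tau(B'_e)=\partial F_e$.
\end{lemma}

\begin{proof}
For $a\in\Z_p^*$, let $\lambda(a)$ be the parity of multiplication by $a$ on
$\Z_p$. Then $\lambda$ is a homomorphism. A primitive root $g$ acts as a
$(p-1)$-cycle, so $\lambda(g)=1$.

Given distinct $z_1,\dots,z_k\in\Z_p$, the rows $(a+bz_1,\dots,a+bz_k)$ with
$a,b\in\Z_p$ form an $\OA(k,p)$. Its permutation $\rho_s(c,i,j)$ is
$s+b(z_i-z_c)\mapsto s+b(z_j-z_c)$, which is conjugate to multiplication by
$(z_j-z_c)/(z_i-z_c)$. Since $p$ is odd, the array has $\tau$-parity
$\partial M$, where $m_{ci}=\lambda(z_i-z_c)$ for $c\ne i$.

By symmetry we may assume $e=\{1,2\}$. Fix distinct $z_3,\dots,z_k$. More than
$2^{k-2}$ elements of $\Z_p$ remain, so two of them, $y\ne y'$, satisfy
$\lambda(y-z_i)=\lambda(y'-z_i)$ for all $i\ge3$. Let $z_2$ be the solution of
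$y-z_2=g(y'-z_2)$. Then $z_2\ne y,y'$ and
$\lambda(y-z_2)\ne\lambda(y'-z_2)$, so $z_2$ also differs from
$z_3,\dots,z_k$. As $m_{1i}=m_{i1}+\lambda(-1)$, the choices $z_1=y$ and
$z_1=y'$ give matrices $M$ that differ by $F_e$.
\end{proof}

Chowla, Erd\H{o}s and Straus~\cite{CES60} proved that for each $k$ there is an
$n_0$ such that an $\OA(k+1,n)$, and hence also an $\OA(k,n)$, exists for every
$n\ge n_0$. We combine this with a construction of Wilson~\cite{Wil74}, which
we describe in full.

\begin{theorem}\label{t:all}
Fix $k\ge3$. For all large $N$, every plausible vector for $(k,N)$ is the
$\tau$-parity of an $\OA(k,N)$. Hence $\B(k,N)=\binom k2-1$.
\end{theorem}

\begin{proof}
Fix a prime $p>\max(n_0,2^k)$. For large $N$ we can write $N=pt+u$, where
$n_0\le u<n_0+p$ and $t>\max\big(u,\binom k2\big)$. Let $T$ be an $\OA(k+1,t)$
on $[1,t]$. We build an array $A$ on the alphabet
$([1,t]\times\Z_p)\cup[1,u]$. Begin with an $\OA(k,u)$ on $[1,u]$, and append
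one \emph{block} of rows for each row $(b_1,\dots,b_k,h)$ of $T$.
\begin{itemize}
\item If $h>u$, the block is any $\OA(k,p)$ on $\Z_p$, with each entry $a$ of
column $i$ renamed $(b_i,a)$. Call such a block \emph{free}.
\item If $h\le u$, take an $\OA(k,p+1)$ and rename the symbols of column $i$
as $(\{b_i\}\times\Z_p)\cup\{h\}$, in such a way that $(h,\dots,h)$ is a row.
The block consists of all the other rows.
\end{itemize}
Consider two columns of $A$. A pair of symbols from $[1,u]$ occurs once in the
initial array and in no block. Any other pair of symbols prescribes two
entries of a row of $T$. It can therefore occur in only one block, and it
occurs there once. So $A$ is an $\OA(k,N)$.

Suppose that the array $B$ in a free block is replaced by $B'$. Then
$\rho_s(c,i,j)$ changes only if $s=(b_c,a)$ for some $a$, and only on the set
$\{b_i\}\times\Z_p$. It maps that set onto $\{b_j\}\times\Z_p$, beforehand by
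the permutation $\rho_a(c,i,j)$ of $B$ and afterwards by that of $B'$. Its
parity thus changes by the sum of the parities of these two permutations.
Summing over $a$, we see that $\tau(A)$ changes by $\tau(B)+\tau(B')$.

There are $t(t-u)>\binom k2$ free blocks, so we may place the arrays $B_e$ of
Lemma~\ref{l:flip} in different free blocks. Let $M$ be the $\sigma$-matrix of
the resulting array. Replacing $B_e$ by $B'_e$ for each $e$ in a set $S$
produces the $\tau$-parity $\partial(M+\sum_{e\in S}F_e)$. Every admissible
matrix has the form $M+\sum_{e\in S}F_e$, so Theorem~\ref{t:plaus} completes
the proof.
\end{proof}

This contains (B). With Theorem~\ref{t:plaus}, it also gives
$\B(k,N)\ge\B(k,n)$ for all $n$ and all large $N$, which is
\cite[Thm~4.7]{FHW}.

\section{Projective planes}\label{s:PP}

Now let $k=n+1$, and write $\delta_i\in\Z_2$ for the sum of column $i$ of an
admissible matrix $M$. In \cite{FHW}, a plausible vector is called
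\emph{PP-plausible} if $\sum_{c\ne i,j}\tau^c_{ij}=\eps$ for all $i\ne j$. For
the vector $\partial M$ this sum is $\delta_i+\delta_j+\eps$. So $\partial M$ is
PP-plausible exactly when the $\delta_i$ are all equal. By
Lemma~\ref{l:inv}(iii), the $\tau$-parity of every $\OA(n+1,n)$ is therefore
PP-plausible. It remains to count, which we do much as in
\cite[Thm~5.5]{FHW}.

\begin{theorem}\label{t:PP}
There are $2^{\binom n2}$ PP-plausible vectors for odd $n$, and
$2^{\binom n2-1}$ for even $n$. Hence $\B(n+1,n)\le\binom n2$ for odd $n$, and
$\B(n+1,n)\le\binom n2-1$ for even $n$.
\end{theorem}

\begin{proof}
Choose $\delta\in\Z_2$ and the $\binom n2$ entries $m_{ij}$ with $i<j\le n$.
These extend to exactly one admissible matrix with
$\delta_1=\dots=\delta_n=\delta$, since the column sums dictate the last row.
Adding all entries gives
$n\delta+\delta_{n+1}=\binom{n+1}2\eps=(\eps+n)\eps=(n+1)\eps$, that is,
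\begin{equation}\label{e:last}
\delta_{n+1}+\delta=(n+1)(\delta+\eps).
\end{equation}
So $\delta_{n+1}=\delta$ for both choices of $\delta$ if $n$ is odd, and only
for $\delta=\eps$ if $n$ is even. By Theorem~\ref{t:plaus}, there are half as
many PP-plausible vectors as there are such matrices.
\end{proof}

\section{Equiparity squares in the ensemble}\label{s:ensemble}

Let $x$ be the number of equiparity squares in the ensemble of an $\OA(k,n)$.
Suppose first that $n\equiv2,3\pmod4$, so that $\eps=1$. Draw an arc from $c$
to $i$ whenever $m_{ci}=1$ in the $\sigma$-matrix. By Lemma~\ref{l:inv} this
gives a tournament, in which $\tau^c_{ij}=1$ exactly when $c$ has one incoming
and one outgoing arc within $\{c,i,j\}$. That happens at all three vertices of
a cyclic triangle and at just one vertex of any other triangle. Hence $x$ is
the number of cyclic triangles.

The equality in the next lemma is the formula of Kendall and Babington
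Smith~\cite{KBS40}. The inequality says that a tournament with few cyclic
triangles has nearly the same degrees as a transitive one.

\begin{lemma}\label{l:squares}
If a tournament has in-degrees $d_0\le d_1\le\dots\le d_{k-1}$ and contains $x$
cyclic triangles, then
\[
2x=\sum_{i=0}^{k-1}(i^2-d_i^2)\ge\sum_{i=0}^{k-1}(i-d_i)^2.
\]
\end{lemma}

\begin{proof}
Counting each non-cyclic triangle at the vertex that receives two of its arcs
gives $x=\binom k3-\sum\binom{d_i}2$. The equality follows, because
$\binom k3=\sum\binom i2$ and $\sum d_i=\sum i$.

The inequality is equivalent to $\sum d_i^2\le\sum i\,d_i$. Label the vertices
so that vertex $i$ has in-degree $d_i$. The arc between vertices $j<i$
contributes the in-degree of its head to the first sum. It contributes $d_i$,
which is no smaller, to the second.
\end{proof}

\begin{theorem}\label{t:equi}
For an $\OA(n+1,n)$ with $n\equiv2,3\pmod4$, we have $x\ge\lceil n/4\rceil$
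and $x\equiv\lceil n/4\rceil\pmod4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:inv}(iii), the in-degrees $d_0,\dots,d_n$ all have the same
parity. So at least $n/2$ of the integers $i-d_i$ are odd, and
Lemma~\ref{l:squares} gives $2x\ge n/2$.

For the congruence we may assume that every $d_i$ is odd. For even $n$ this
follows from \eqref{e:last}. For odd $n$ we can reverse all arcs if necessary,
which does not alter $x$. Then $2x\equiv\sum_{i=0}^n(i^2-1)\pmod8$. Modulo $8$,
the summands repeat the pattern $-1,0,3,0$, so their total is
$2\lceil n/4\rceil$.
\end{proof}

\begin{corollary}\label{c:iso}
Let $2<n\equiv2\pmod4$. The Latin squares in the ensemble of an $\OA(n+1,n)$
are not all isotopic.
\end{corollary}

\begin{proof}
The tournament has a cyclic triangle by Theorem~\ref{t:equi}. It also has a
non-cyclic triangle, since its average in-degree is $n/2>1$. So one square in
the ensemble is equiparity and another is not. Now, applying a permutation
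$\gamma$ to the symbols in one column of an array either reorders the $n$
permutations $\rho_s(c,i,j)$ or composes each of them with $\gamma^{\pm1}$. As
$n$ is even, $\tau^c_{ij}$ is unchanged. Hence isotopic squares have the same
parities.
\end{proof}

This completes the proof of (D). The other restrictions on $x$ in
\cite[Thms~6.3, 6.4, 6.6]{FHW} already have a short proof there. We include it
for completeness.

\begin{theorem}
The following hold for the ensemble of an $\OA(k,n)$.
\begin{itemize}
\item[(i)] If $n\equiv2,3\pmod4$ then
$2x\le k\lfloor(k-1)^2/4\rfloor-\binom k3$, so
$x\le(\frac14+O(1/k))\binom k3$.
\item[(ii)] If $k=n+1$ and $n\equiv0\pmod4$ then $x$ is even and
$x\ge n(n+1)(n-4)/24$.
\item[(iii)] If $k=n+1$ and $n\equiv1\pmod4$ then $x\ge(n^2-1)(n-3)/24$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu_c$ be the number of ones in row $c$ of the $\sigma$-matrix. By
Lemma~\ref{l:inv}(i), the number of pairs $(c,\{i,j\})$ with $\tau^c_{ij}=1$ is
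\[
W=\sum_c\mu_c(k-1-\mu_c)\le k\lfloor(k-1)^2/4\rfloor.
\]
Counting one square at a time and using \eqref{e:plaus}, we have
$W=\binom k3+2x$ if $\eps=1$, and $W=2\binom k3-2x$ if $\eps=0$. The three
bounds follow. In case (ii) the matrix is symmetric, so every $\mu_c$ is even
by Lemma~\ref{l:inv}(iii) and \eqref{e:last}. Then $4$ divides $W$, and
$x\equiv\binom{n+1}3\equiv0\pmod2$.
\end{proof}

\section{Concluding remarks}

Every restriction on $\tau$-parity proved above comes from two facts about
pairs of rows. One is the decomposition \eqref{e:symdiff}. The other is that
the sets $E_c$ cover all pairs when $k=n+1$. Theorem~\ref{t:all} shows that the
first fact accounts for all restrictions when the order is large compared
with~$k$.

Our construction uses a prime larger than $2^k$, so it says nothing when $k$
and $n$ are of similar size. It would be interesting to know how fast $N$ must
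grow with $k$ for the conclusion of Theorem~\ref{t:all} to hold. We also leave
open the question, raised in \cite{FHW}, of how many PP-plausible vectors come
from projective planes.

\begin{thebibliography}{99}
\small

\bibitem{BW22}
A.~Bors and Q.~Wang,
Compositions and parities of complete mappings and of orthomorphisms,
arXiv:2207.09642 (2022).

\bibitem{CES60}
S.~Chowla, P.~Erd\H{o}s and E.\,G.~Straus,
On the maximal number of pairwise orthogonal Latin squares of a given order,
{\it Canad. J. Math.} {\bf12} (1960), 204--208.

\bibitem{FHW}
N.~Franceti\'c, S.~Herke and I.\,M.~Wanless,
Parity of sets of mutually orthogonal Latin squares,
{\it J. Combin. Theory Ser. A} {\bf155} (2018), 67--99.
Numbering follows arXiv:1703.04764.

\bibitem{GB12}
D.\,G.~Glynn and D.~Byatt,
Graphs for orthogonal arrays and projective planes of even order,
{\it SIAM J. Discrete Math.} {\bf26} (2012), 1076--1087.

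\bibitem{Jan95}
J.\,C.\,M.~Janssen,
On even and odd Latin squares,
{\it J. Combin. Theory Ser. A} {\bf69} (1995), 173--181.

\bibitem{KBS40}
M.\,G.~Kendall and B.~Babington Smith,
On the method of paired comparisons,
{\it Biometrika} {\bf31} (1940), 324--345.

\bibitem{KPS25}
M.~Kwan, K.~Petrova and M.~Sawhney,
Parities in random Latin squares,
arXiv:2509.13125 (2025).

\bibitem{MN11}
P.~M\"uller and G.\,P.~Nagy,
On the non-existence of sharply transitive sets of permutations in certain
finite groups,
{\it Adv. Math. Commun.} {\bf5} (2011), 303--308.

\bibitem{Wil74}
R.\,M.~Wilson,
Concerning the number of mutually orthogonal Latin squares,
{\it Discrete Math.} {\bf9} (1974), 181--198.

\bibitem{Zol}
G.~Zolotareff,
Nouvelle d\'emonstration de la loi de r\'eciprocit\'e de Legendre,
{\it Nouv. Ann. Math. (2)} {\bf11} (1872), 354--362.

\end{thebibliography}
\end{document}
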